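\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\mE}{\mathbb E}
\newcommand{\mH}{\mathbb H}
\newcommand{\mN}{\mathbb N}
\newcommand{\mP}{\mathbb P}
\newcommand{\mR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fd}{\mathfrak d}
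\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\p}{\partial}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\textbf{(Step #1)}}
\allowdisplaybreaks

\title{Optimal strong rate of the Euler--Maruyama scheme\\ for scalar SDEs with distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-dimensional SDEs driven by Brownian motion ($\alpha=2$) or by a symmetric $\alpha$-stable process ($1<\alpha<2$), with drift in $\bB^{-\beta}_{\infty,\infty}$, $0<\beta<(\alpha-1)/2$. We first prove that the mollified Euler scheme with $n$ steps has $L^1$-error $O(n^{-(\alpha-1-2\beta)/\alpha})$, and we bound all moments of the maximal error. We then construct a drift for which none of these bounds can be improved by any method that evaluates the noise at $n$ fixed times. For Brownian noise the optimal rate is therefore $\frac12-\beta$. The rates proved earlier for this scheme were below $\frac16$, and the rate $\frac{1-\beta}{2}$ suggested by numerical experiments turns out to be false in general.
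\end{abstract}

\tableofcontents

\section{Introduction}

Stochastic differential equations (SDEs) whose drift is only a distribution describe motion in very rough environments. On the real line they can have strong solutions, as shown by Bass and Chen \cite{BC01} for Brownian noise and by Athreya, Butkovsky and Mytnik \cite{ABM20} for stable noise. One may then ask how accurately a trajectory can be computed from finitely many values of the noise.

\medskip
We answer this question for the scalar SDE
\begin{align}\label{SDE}
\dif X_t=b(t,X_t)\dif t+\dif L_t,\qquad X_0=x\in\mR,\quad t\in[0,1],
\end{align}
where $b(t)$ belongs to the Besov space $\bB^{-\beta}_{\infty,\infty}(\mR)$ with $\beta\in(0,\frac{\alpha-1}{2})$, and $L$ is the L\'evy process with
\[
\mE\e^{\ii\xi L_t}=\e^{-t\psi(\xi)},\qquad \psi(\xi):=|\xi|^\alpha/\alpha,\qquad\alpha\in(1,2].
\]
Other time horizons reduce to $[0,1]$ by scaling. Two cases are covered.
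\begin{itemize}
\item If $\alpha=2$, then $L$ is a standard Brownian motion and $\beta\in(0,\frac12)$, as in \cite{CIP25,Ca26}.
\item If $\alpha<2$, then $L$ is a symmetric $\alpha$-stable process, and $\beta$ runs over the whole range of negative regularities in \cite{ABM20}.
\end{itemize}

For Brownian noise, the first strong rate for a mollified Euler scheme is due to De Angelis, Germain and Issoglio \cite{DGI22}. In the Besov setting, Chaparro J\'aquez, Issoglio and Palczewski \cite{CIP25} obtained every $L^1$-rate below
\begin{align}\label{old}
r(\beta):=\frac{(\frac12-\beta)^2}{1+\beta+2(\frac12-\beta)^2}<\frac16 .
\end{align}
Cagnotti \cite{Ca26} recently estimated the maximal error, with any rate below $r(\beta)/p$ in $L^p$, $p\ge2$, and below $r(\beta)(\frac12-\beta)$ in $L^1$. The simulations in \cite{CIP25} pointed to the much larger rate $\frac{1-\beta}{2}$. This would extend to negative $s$ the rate $\frac{1+s}{2}$ known for drifts of regularity $s\in(0,1)$ (see \cite{DGL23}), and the question was left open there. The results of \cite{GHR25} concern fractional noise with Hurst index below $\frac12$ and do not include Brownian motion.

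For stable noise, the strong rates of \cite{BDG25} require a H\"older drift of order larger than $1-\frac\alpha2$. We know of no strong rate for distributional drifts. The weak error was studied, in any dimension, by Hao and Wu \cite{HW26}; see also \cite{JM26}. By applying the It\^o--Tanaka trick twice, they obtained in \cite{HW26} every rate below $\frac{\alpha-1-2\beta}{\alpha}$ in total variation.

\medskip
We adapt the double It\^o--Tanaka argument of \cite{HW26} to the pathwise error and show that the optimal strong rate in $L^1$ is exactly
\[
\frac{\alpha-1-2\beta}{\alpha}.
\]
The upper bound is Theorem \ref{thmU}, and the lower bound is Theorem \ref{thmL}. In particular, the question of \cite{CIP25} has a negative answer.

\subsection*{Conventions and notations}
We fix $\alpha\in(1,2]$ and $\beta\in(0,\frac{\alpha-1}2)$, and put
\[
\mu:=\alpha-\beta\in(1,2),\qquad \kappa:=\alpha-1-2\beta\in(0,1).
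\]
The identities $\mu-1-\beta=\kappa$ and $2\mu-\alpha=1+\kappa$ are used constantly.
\begin{itemize}
\item The letters $c,C$ stand for positive constants that may vary from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$.
\item We abbreviate $\bC^s:=\bB^s_{\infty,\infty}(\mR)$. A prime denotes a space derivative.
\item A function on $[0,1]\times\mR$ is called \emph{smooth} if it and all its space derivatives are bounded and jointly continuous.
\item For $n\in\mN$ we set $h:=1/n$, $t_k:=kh$ and $\pi_n(t):=\lfloor nt\rfloor/n$. The intervals $[t_k,t_{k+1}]$ are called \emph{cells}.
\item $(\cF_t)$ is the completed filtration of $L$.
\end{itemize}

\subsection*{Organization of the paper}
Section \ref{secP} introduces the scheme and the two difficulties to be overcome. The results are stated in Section \ref{secM}. Section \ref{secPre} contains the analytic tools. In Section \ref{secProof} we prove the upper bounds, for smooth and then for distributional drifts, and finally the lower bounds.

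\section{Problem statement}\label{secP}

Let $\phi$ be a probability density in the Schwartz class. For real $m\ge1$, put $\phi_m(y):=m\phi(my)$ and $f_m:=f*\phi_m$, the convolution being in space. The mollified Euler scheme is
\begin{align}\label{EM}
X^{m,n}_t=x+\int_0^tb_m\big(\pi_n(s),X^{m,n}_{\pi_n(s)}\big)\dif s+L_t .
\end{align}
For Gaussian $\phi$ this is the scheme of \cite{CIP25,Ca26}, and for compactly supported $\phi$ it is that of \cite{HW26}.

Suppose for a moment that $b$ is smooth, and let $\cL$ be the generator of $L$. The first use of the It\^o--Tanaka trick is Zvonkin's transformation \cite{Zv74}. One solves
\[
\p_tu+\cL u+bu'-\lambda u=-b,\qquad u(1)=0 .
\]
Then $X_t+u(t,X_t)$ satisfies an equation without singular drift. For $Y=X^{m,n}$, the process $Y_t+u(t,Y_t)$ satisfies the same equation up to the term
\begin{align}\label{quad}
\int_0^t\Big(b_m\big(\pi_n(s),Y_{\pi_n(s)}\big)-b(s,Y_s)\Big)\big(1+u'(s,Y_s)\big)\dif s .
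\end{align}
Two difficulties arise.

\medskip\noindent
\textbf{(1) Size of the quadrature error.}

\medskip
In \cite{DGI22,CIP25,Ca26}, mollification and discretization are treated separately, and the latter is controlled by the Lipschitz norm of $b_m$. This gives a term $m^{1+\beta}n^{-1/\alpha}$, which diverges at the natural scale $m=n^{1/\alpha}$. Hao and Wu \cite{HW26} removed the same obstacle for the weak error by a second use of the trick, with the semigroup of $L$. There the resulting martingales vanish under the expectation, whereas here they must be kept.

We show that \eqref{quad} splits into a boundary term of size $m^{-1}$, a drift of size $m^{-\kappa}$, and a martingale whose bracket grows at speed $m^{-1-\kappa}$. This is the speed at which two exact solutions at distance $1/m$ may separate. The new martingale can therefore be absorbed, without loss, in an argument of Yamada--Watanabe type \cite{YW71,GR11}.

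\medskip\noindent
\textbf{(2) The true exponent.}

\medskip
For $\alpha=2$ and $m=\sqrt n$, the martingale just mentioned has size $n^{-(1-\beta)/2}$, which is the rate observed in \cite{CIP25}. Heuristically, however, if $b$ is rough at every scale, then two solutions at distance $r$ separate with variance $r^{1+\kappa}$ per unit time. Small errors are then amplified, and reach order one with probability about $m^{-\kappa}$.

Section \ref{secLow} turns this into a proof. It uses the coupling of noise of M\"uller-Gronbach and Yaroslavtseva \cite{MY23}, and a drift of Weierstrass type, as \cite{EMY25} does for H\"older drifts. The idea that roughness at all scales keeps two solutions apart goes back to Barlow \cite{Ba82}.

\section{Main results}\label{secM}

Our standing assumption on the drift is the following.

\medskip\noindent
\textbf{(H)} With $\vartheta:=(\mu-1)/\alpha$,
\[
\|b\|_*:=\sup_{t}\|b(t)\|_{\bC^{-\beta}}+\sup_{s\ne t}\frac{\|b(t)-b(s)\|_{\bC^{-\beta}}}{|t-s|^{\vartheta}}<\infty .
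\]
Since $\vartheta<\frac12$, this includes the drifts of \cite{CIP25,Ca26}, which are $\frac12$-H\"older in time.

\begin{definition}[Strong solution]\label{defS}
A sequence of smooth functions $b^j$ \emph{approximates} $b$ if $\sup_j\|b^j\|_*<\infty$ and $b^j(t)\to b(t)$ as tempered distributions for every $t$. An $(\cF_t)$-adapted c\`adl\`ag process $X$ is the \emph{strong solution} of \eqref{SDE} if, for every such sequence, the classical solutions $X^j$ with drift $b^j$ satisfy $\mE\sup_t|X^j_t-X_t|^p\to0$ for all $p\ge1$.
\end{definition}

\begin{proposition}[Well-posedness]\label{propW}
Under {\bf(H)} there is a unique strong solution. The process $A:=X-x-L$ is continuous and $\mE|A_t-A_s|^2\lesssim|t-s|^{2\mu/\alpha}$. Moreover, for $\beta'\in(\beta,\frac{\alpha-1}2)$ and every smooth $f$,
\[
\mE\sup_t\Big|\int_0^tf(s,X_s)\dif s-A_t\Big|^2\lesssim\sup_t\|f(t)-b(t)\|^2_{\bC^{-\beta'}} .
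\]
\end{proposition}

This is the usual solution. For $\alpha<2$ and time-independent $b$, the listed properties are those required in the definition of \cite{ABM20}, where uniqueness is proved. For $\alpha=2$, the solution used in \cite{CIP25,Ca26} is also the limit of the solutions with mollified drift, by \cite[Proposition 3.3]{CIP25}. We prove Proposition \ref{propW} along the way, so that neither fact is needed below.

\subsection{Upper bounds}

\begin{theorem}[Strong convergence rates]\label{thmU}
Assume {\bf(H)} and let $p>1$. For all $n\in\mN$ and $1\le m\le n^{1/\alpha}$,
\begin{align}
\sup_{t\in[0,1]}\mE|X_t-X^{m,n}_t|&\le C m^{-\kappa},\label{U1}\\
\mE\sup_{t\in[0,1]}|X_t-X^{m,n}_t|^p&\le C_p\,m^{-\kappa},\label{U2}\\
\mE\sup_{t\in[0,1]}|X_t-X^{m,n}_t|&\le C m^{-\kappa}\log(1+m).\label{U3}
\end{align}
The constants depend only on $\alpha,\beta,\phi$, an upper bound for $\|b\|_*$ and, in \eqref{U2}, on $p$. For $m=n^{1/\alpha}$ one has $m^{-\kappa}=n^{-(\alpha-1-2\beta)/\alpha}$.
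\end{theorem}

\begin{remark}
For $\alpha=2$, the Zvonkin-transformed equation has a $(1-\beta)$-H\"older diffusion coefficient, and $\frac12-\beta$ is the rate of Gy\"ongy and R\'asonyi \cite{GR11} for such coefficients. Discretizing that equation requires the solution $u$ of the singular PDE and the inverse of $y\mapsto y+u(t,y)$. The scheme \eqref{EM} needs neither.
\end{remark}

\subsection{Lower bounds}

Put $\eta:=(1-2^{1-\mu})/4$ and
\begin{align}\label{bstar}
U(y):=\eta\sum_{j\ge0}2^{-j\mu}\cos(2^jy),\qquad b^\star:=-\frac{\cL U}{1+U'} .
\end{align}
Then $U\in\bC^\mu$, $\|U'\|_\infty\le\frac14$, and $-\cL U=\frac\eta\alpha\sum_{j\ge0}2^{j\beta}\cos(2^j\cdot)\in\bC^{-\beta}$. Since $\mu-1>\beta$, the product in \eqref{bstar} is well defined and $b^\star\in\bC^{-\beta}$; see \eqref{prod}. This drift depends neither on time nor on $n$.

\begin{theorem}[Optimality]\label{thmL}
Let $X$ be the strong solution of \eqref{SDE} with $b=b^\star$. There are $c,\delta>0$, depending only on $\alpha,\beta$, with the following property. Let $n\in\mN$, let $S\subset[0,1]$ have at most $n/2$ points, and let $\widehat X_0,\dots,\widehat X_n$ be measurable with respect to
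\[
\cG:=\sigma\big(L_t:\ t\in S\cup\{t_0,\dots,t_n\}\big).
\]
Then
\begin{align}
\mP\big(|X_1-\widehat X_n|\ge\delta\big)&\ge c\,n^{-\kappa/\alpha},\label{L1}\\
\mE\max_{0\le k\le n}|X_{t_k}-\widehat X_k|&\ge c\,n^{-\kappa/\alpha}\log(1+n).\label{L2}
\end{align}
\end{theorem}

Taking $S=\emptyset$ covers the scheme \eqref{EM} with any $m$ and any mollifier. A general $S$ covers every method that evaluates $L$ at $n/2$ fixed times, whatever it knows about the drift. For $b=b^\star$ and $m=n^{1/\alpha}$, the two theorems give
\[
\mE|X_1-X^{m,n}_1|^p\asymp n^{-\kappa/\alpha}\quad(p\ge1),\qquad
\mE\sup_t|X_t-X^{m,n}_t|\asymp n^{-\kappa/\alpha}\log(1+n).
\]
Hence all three estimates of Theorem \ref{thmU} are sharp at $m=n^{1/\alpha}$, including the logarithm.

\begin{example}
Let $\alpha=2$. The optimal $L^p$-rate at the terminal time is $(\frac12-\beta)/p$ for every $p\ge1$, so the factor $1/p$ in \cite{Ca26} cannot be avoided. For $\beta=\frac14$, the $L^1$-rate \eqref{old} equals $\frac1{22}$, the rate suggested by simulations is $\frac38$, and the optimal rate is $\frac14$.
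\end{example}

\begin{remark}
Theorem \ref{thmL} is a worst-case statement over the class {\bf(H)}. It makes no claim about the particular drifts simulated in \cite{CIP25}, or about methods that choose the observation times adaptively.
\end{remark}

\section{Preliminaries}\label{secPre}

\subsection{Besov spaces}

Let $(\cR_j)_{j\ge-1}$ be the Littlewood--Paley blocks, so that $\|f\|_{\bC^s}=\sup_j2^{js}\|\cR_jf\|_\infty$. For non-integer $s>0$, $\bC^s$ is the H\"older space. We use Bernstein's inequalities \cite[Lemma 2.1]{BCD11} and the product estimate \cite[Theorems 2.82 and 2.85]{BCD11}
\begin{align}\label{prod}
\|fg\|_{\bC^{-\beta}}\lesssim\|f\|_{\bC^{-\beta}}\|g\|_{\bC^s},\qquad s>\beta .
\end{align}
Since $\|\p^\ell\phi_m\|_1\lesssim m^\ell$, Bernstein's inequalities give, for all integers $\ell,i\ge0$,
\begin{align}\label{moll}
\|\cR_jf_m\|_\infty\lesssim(1\wedge m2^{-j})^\ell\|\cR_jf\|_\infty,\qquad
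\|\p^if_m\|_\infty\lesssim m^{i+\beta}\|f\|_{\bC^{-\beta}} .
\end{align}
Also, $\|f_m\|_{\bC^s}\le\|f\|_{\bC^s}$, and $\|f_m-f\|_{\bC^{s-\theta}}\lesssim m^{-\theta}\|f\|_{\bC^s}$ for $\theta\in[0,1]$. The next lemma is a commutator estimate of Friedrichs type.

\begin{lemma}\label{lemC}
Let $\beta<s<1$, $f\in L^\infty$ and $g\in\bC^s$. Then
\[
\|(fg)_m-f_m\,g\|_\infty\lesssim m^{\beta-s}\|f\|_{\bC^{-\beta}}\|g\|_{\bC^s}.
\]
\end{lemma}

\begin{proof}
Normalize both norms to one and fix $y_0$. We must bound $\int f\chi$, where $\chi(y):=\phi_m(y_0-y)(g(y)-g(y_0))$. Clearly $\|\chi\|_1\lesssim m^{-s}$. For $|z|\le1/m$,
\[
\|\chi(\cdot+z)-\chi\|_1\lesssim|z|^s+\int|\phi_m(r-z)-\phi_m(r)||r|^s\dif r\lesssim|z|^s+m^{1-s}|z|\lesssim|z|^s .
\]
The same bound is trivial for $|z|>1/m$. The kernel of $\cR_j$ has mean zero for $j\ge0$, so $\|\cR_j\chi\|_1\lesssim(2^{-j}\wedge m^{-1})^s$ for all $j$. Thus
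\[
\Big|\int f\chi\Big|\le\sum_{|i-j|\le2}\|\cR_if\|_\infty\|\cR_j\chi\|_1\lesssim\sum_j2^{j\beta}(2^{-j}\wedge m^{-1})^s\lesssim m^{\beta-s}.\qedhere
\]
\end{proof}

\subsection{$\alpha$-stable processes}

The following notation treats both kinds of noise at once. If $\alpha<2$, let $\nu(\dif z)=c_\alpha|z|^{-1-\alpha}\dif z$ be the L\'evy measure of $L$ and $\widetilde N$ its compensated Poisson measure. Put $\mH:=L^2(\nu)$, let $\fd v(y)\in\mH$ be the function $z\mapsto v(y+z)-v(y)$, and set
\[
\cM_t(v;Z):=\int_0^t\!\!\int_\mR\fd v(s,Z_{s-})(z)\,\widetilde N(\dif s,\dif z).
\]
If $\alpha=2$, put $\mH:=\mR$, $\fd v:=v'$ and $\cM_t(v;Z):=\int_0^tv'(s,Z_s)\dif L_s$. In both cases the predictable bracket of such an integral is the time integral of the squared $\mH$-norm of its integrand.

If $\dif Z_t=a_t\dif t+\dif L_t$ with $a$ bounded and adapted, and $v,\p_tv$ are smooth, then It\^o's formula reads
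\begin{align}\label{Ito}
\dif v(t,Z_t)=(\p_tv+\cL v+a_tv')(t,Z_t)\dif t+\dif\cM_t(v;Z).
\end{align}

\begin{lemma}\label{lemD}
For $v\in\bC^\mu$ and $y_1,y_2\in\mR$,
\begin{align}
\|\fd v(y_1)\|_\mH^2&\lesssim\|v\|_\infty^{2-\alpha}\|v'\|_\infty^\alpha,\label{D1}\\
\|\fd v(y_1)-\fd v(y_2)\|_\mH^2&\lesssim\|v\|_{\bC^\mu}^2\,(|y_1-y_2|\wedge1)^{1+\kappa}.\label{D2}
\end{align}
\end{lemma}

\begin{proof}
Both bounds are immediate for $\alpha=2$, where $1+\kappa=2(\mu-1)$. Let $\alpha<2$. For \eqref{D1}, integrate the square of $(|z|\|v'\|_\infty)\wedge(2\|v\|_\infty)$ against $\nu$. For \eqref{D2}, we may assume $r:=|y_1-y_2|\le1$ and $\|v\|_{\bC^\mu}=1$. Then
\[
|\fd v(y_1)(z)-\fd v(y_2)(z)|\lesssim(r^{\mu-1}|z|)\wedge(r|z|^{\mu-1}).
\]
Use the first bound for $|z|\le r$ and the second for $|z|>r$. Since $2\mu-2<\alpha$, both integrals are $O(r^{2\mu-\alpha})$.
\end{proof}

\subsection{Heat-kernel estimates}

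Let $P_t$ be the semigroup of $L$. For $j\ge-1$ and $t\in[0,1]$,
\begin{align}\label{heat}
\|P_t\cR_jf\|_\infty\lesssim\e^{-ct2^{\alpha j}}\|\cR_jf\|_\infty,\qquad\|\cL\cR_jf\|_\infty\lesssim2^{\alpha j}\|\cR_jf\|_\infty .
\end{align}
For $j\ge0$ this follows by scaling, as in \cite[Lemmas 2.2 and 2.4]{BCD11}, since $\psi$ is smooth and positive away from the origin. For $j=-1$, use that $P_t$ is a contraction and that $\|\cL g\|_\infty\lesssim\|g\|_\infty+\|g''\|_\infty$.

For smooth $b,f$ and $\lambda\ge1$, the Feynman--Kac formula gives a solution of
\begin{align}\label{PDE}
\p_tv+\cL v+bv'-\lambda v=-f,\qquad v(1)=0,
\end{align}
with $v$ and $\p_tv$ smooth. The next two lemmas are standard (compare \cite{ABM20,CIP25}), and we include the short proofs. In both, $b$ and $f$ are smooth, $\|f\|:=\sup_t\|f(t)\|_{\bC^{-\beta}}$, and the constants depend on $b$ only through an upper bound for $\|b\|$.

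\begin{lemma}\label{lemP}
There is $\lambda_0\ge1$ such that for $\lambda\ge\lambda_0$ and $t\in[0,1]$,
\[
\|v(t)\|_{\bC^\mu}+\lambda^{\mu/\alpha}\|v(t)\|_\infty+\lambda^{(\mu-1)/\alpha}\|v'(t)\|_\infty\lesssim\|f\| .
\]
\end{lemma}

\begin{proof}
Put $B:=\|f+bv'\|<\infty$. Duhamel's formula and \eqref{heat} give $\|\cR_jv(t)\|_\infty\lesssim B2^{j\beta}/(\lambda+2^{\alpha j})$. Hence $\|v(t)\|_{\bC^\mu}\lesssim B$ and
\[
\sum_j2^{js}\|\cR_jv(t)\|_\infty\lesssim\lambda^{(s-\mu)/\alpha}B,\qquad0\le s<\mu .
\]
Take $s=\frac{\alpha+1}2\in(1+\beta,\mu)$. By \eqref{prod}, $B\le\|f\|+C\|b\|\lambda^{(s-\mu)/\alpha}B$, so $B\le2\|f\|$ for large $\lambda$. Now take $s=0$ and $s=1$.
\end{proof}

\begin{lemma}\label{lemK}
Let $X$ be the classical solution of \eqref{SDE}. For $0\le s<t\le1$,
\[
\mE\Big|\int_s^tf(r,X_r)\dif r\Big|^2\lesssim(t-s)^{2\mu/\alpha}\|f\|^2,\qquad
\mE\sup_t\Big|\int_0^tf(r,X_r)\dif r\Big|^2\lesssim\|f\|^2 .
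\]
\end{lemma}

\begin{proof}
Take $\lambda=\lambda_0/(t-s)$ in \eqref{PDE}. By \eqref{Ito},
\[
\int_s^tf(r,X_r)\dif r=v(s,X_s)-v(t,X_t)+\lambda\int_s^tv(r,X_r)\dif r+\cM_t(v;X)-\cM_s(v;X).
\]
By Lemma \ref{lemP}, the first three terms are $O((t-s)^{\mu/\alpha}\|f\|)$. By \eqref{D1}, the martingale increment has variance $O((t-s)\lambda^{-(2\mu-\alpha)/\alpha}\|f\|^2)$. This proves the first bound. The second follows from Kolmogorov's criterion, because $2\mu/\alpha>1$.
\end{proof}

\section{Strong convergence rates}\label{secProof}

\subsection{The scheme with smooth drift}

The whole difficulty is to keep the constants independent of the smoothness of $b$.

\begin{proposition}\label{propS}
The conclusion of Theorem \ref{thmU} holds when $b$ is smooth, satisfies {\bf(H)}, and $X$ is the classical solution.
\end{proposition}

\begin{proof}
Write $\eps:=1/m$, $Y:=X^{m,n}$ and $a_t:=b_m(\pi_n(t),Y_{\pi_n(t)})$. Then $h\le\eps^\alpha$, and $|a_t|\lesssim\eps^{-\beta}$ by \eqref{moll}.

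\step{1} We apply the It\^o--Tanaka trick for the first time. Let $u$ solve \eqref{PDE} with $f=b$. By Lemma \ref{lemP} we can fix $\lambda\lesssim1$ such that $\|u'\|_\infty\le\frac14$ and $\sup_t\|u(t)\|_{\bC^\mu}\lesssim1$. By \eqref{Ito},
\begin{align}\label{ZX}
\dif\big(X_t+u(t,X_t)\big)=\lambda u(t,X_t)\dif t+\dif L_t+\dif\cM_t(u;X).
\end{align}
For the scheme we use the mollification $u_m$ instead of $u$. It solves
\[
\p_tu_m+\cL u_m=\lambda u_m-g,\qquad g:=\big(b(1+u')\big)_m,
\]
and $\sup_t\|b(1+u')(t)\|_{\bC^{-\beta}}\lesssim1$ by \eqref{prod}. Hence
\begin{align}\label{ZY}
\begin{split}
\dif\big(Y_t+u_m(t,Y_t)\big)={}&\big[\lambda u_m+a_t(1+u_m')-g\big](t,Y_t)\dif t\\
&+\dif L_t+\dif\cM_t(u_m;Y).
\end{split}
\end{align}
Averaging over translations, and using \eqref{D2} for the last bound, we get
\begin{align}\label{um}
\|u_m-u\|_\infty\lesssim\eps,\qquad\|u_m'-u'\|_\infty\lesssim\eps^{\mu-1},\qquad\|\fd(u_m-u)(t,y)\|_\mH^2\lesssim\eps^{1+\kappa}.
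\end{align}

\step{2} We apply the trick a second time, now with the semigroup $P_t$, in order to replace $g(t,Y_t)$ by $g(t,Y_{\pi_n(t)})$. For $t\in[t_k,t_{k+1})$ define
\begin{align*}
w(t)&:=\int_{t_{k+1}}^1P_{\pi_n(s)-t}\,g(s)\dif s-\int_t^1P_{s-t}\,g(s)\dif s,\\
V_t&:=\int_t^{t_{k+1}}g(s,Y_{t_k})\dif s+w(t,Y_t),
\end{align*}
and put $w(1):=0$, $V_1:=0$. Inside each cell, $\p_tw+\cL w=g$. At the grid points,
\[
w(t_k-)=\int_{t_k}^{t_{k+1}}g(s)\dif s+w(t_k)\quad(0<k<n),\qquad w(1-)=0.
\]
Almost surely $Y$ does not jump at the grid points, so neither does $V$. Thus \eqref{Ito} gives, on all of $[0,1]$,
\begin{align}\label{dV}
\dif V_t=\big[g(t,Y_t)-g(t,Y_{\pi_n(t)})+a_tw'(t,Y_t)\big]\dif t+\dif\cM_t(w;Y).
\end{align}

To estimate $w$, write
\[
w(t)=-\int_t^{t_{k+1}}P_{s-t}\,g(s)\dif s-\int_{t_{k+1}}^1\int_{\pi_n(s)}^s\cL P_{r-t}\,g(s)\dif r\dif s .
\]
For $i=0,1$ and $r\in[0,1]$, \eqref{moll} and \eqref{heat} yield $\|\p^ig(s)\|_\infty\lesssim\eps^{-i-\beta}$ and
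\[
\|\p^i\cL P_rg(s)\|_\infty\lesssim\sum_j2^{j(\alpha+i+\beta)}\e^{-cr2^{\alpha j}}(1\wedge m2^{-j})^4\lesssim(r+\eps^\alpha)^{-1-\frac{i+\beta}\alpha}.
\]
In the double integral, for fixed $r$ the variable $s$ runs over an interval of length at most $h$. Since $\beta>0$,
\[
\|\p^iw(t)\|_\infty\lesssim h\eps^{-i-\beta}+h\int_0^\infty(r+\eps^\alpha)^{-1-\frac{i+\beta}\alpha}\dif r\lesssim h\eps^{-i-\beta}\le\eps^{\mu-i}.
\]
Together with \eqref{D1}, this gives
\begin{align}\label{wb}
|V_t|+\|w\|_\infty\lesssim\eps^\mu,\qquad\|w'\|_\infty\lesssim\eps^{\mu-1},\qquad\|\fd w(t,y)\|_\mH^2\lesssim\eps^{1+\kappa}.
\end{align}

\step{3} Put $Z_t:=Y_t+u_m(t,Y_t)+V_t$. Adding \eqref{ZY} and \eqref{dV}, we obtain
\begin{align}\label{dZ}
\dif Z_t=\big[\lambda u(t,Y_t)+\rho_t\big]\dif t+\dif L_t+\dif\cM_t(u_m+w;Y),
\end{align}
where, with $y:=Y_{\pi_n(t)}$,
\begin{align*}
\rho_t={}&a_t\big(u_m'(t,Y_t)-u'(t,y)\big)+\big(b_m(\pi_n(t),y)-b_m(t,y)\big)\big(1+u'(t,y)\big)\\
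&+\big(b_m(1+u')-g\big)(t,y)+a_tw'(t,Y_t)+\lambda(u_m-u)(t,Y_t).
\end{align*}
We claim that
\begin{align}\label{rho}
\mE\Big(\int_0^1|\rho_t|\dif t\Big)^p\lesssim\eps^{p\kappa},\qquad p\ge1 .
\end{align}
The second term of $\rho_t$ is $O(\eps^{-\beta}h^\vartheta)=O(\eps^\kappa)$ by {\bf(H)}. The third is $O(\eps^\kappa)$ by Lemma \ref{lemC} with $s=\mu-1$. The last two are $O(\eps^\kappa)$ by \eqref{wb} and \eqref{um}. For the first term we use \eqref{um}, the H\"older continuity of $u'$, and $|Y_t-y|\le C\eps^\mu+|L_t-L_{\pi_n(t)}|$. Altogether,
\[
|\rho_t|\lesssim\eps^\kappa+\eps^{-\beta}\big(|L_t-L_{\pi_n(t)}|\wedge1\big)^{\mu-1}.
\]
Hence $\int_0^1|\rho_t|\dif t\lesssim\eps^\kappa(1+\sum_k\zeta_k)$, where
\[
\zeta_k:=\eps^{1-\mu}\int_{t_k}^{t_{k+1}}\big(|L_t-L_{t_k}|\wedge1\big)^{\mu-1}\dif t .
\]
The $\zeta_k$ are independent and lie in $[0,1]$. Since $\mu-1<\alpha$, scaling gives $\mE\zeta_k\lesssim h$. Therefore $\mE\exp(\sum_k\zeta_k)\le\prod_k(1+2\mE\zeta_k)\lesssim1$, which proves \eqref{rho}.

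\step{4} We prove \eqref{U1}. Let $D_t:=X_t+u(t,X_t)-Z_t$. By \eqref{um}, \eqref{wb} and $\|u'\|_\infty\le\frac14$,
\begin{align}\label{XYD}
|D_0|\lesssim\eps,\qquad|X_t-Y_t|\le\tfrac43|D_t|+C\eps .
\end{align}
The noise $L$ cancels when \eqref{dZ} is subtracted from \eqref{ZX}. Thus
\begin{align}\label{dD}
\dif D_t=\theta_t\dif t+\dif M_t,\qquad|\theta_t|\lesssim|D_t|+\eps+|\rho_t|,
\end{align}
where $M$ is the martingale with integrand $\Xi_t:=\fd u(t,X_{t-})-\fd(u_m+w)(t,Y_{t-})$. By \eqref{D2}, \eqref{um} and \eqref{wb},
\begin{align}\label{Xi}
\|\Xi_t\|_\mH^2\lesssim\big((|D_{t-}|+\eps)\wedge1\big)^{1+\kappa}.
\end{align}
If $\alpha<2$, we also have, for every $z$,
\begin{align}\label{jump}
|\Xi_t(z)|\lesssim1,\qquad|\Xi_t(z)|\le\tfrac12|X_{t-}-Y_{t-}|+C\eps\le\tfrac23|D_{t-}|+C\eps .
\end{align}

Let $F(r):=(r^2+\eps^2)^{1/2}$, so that $|F'|\le1$ and $0\le F''(r)\lesssim\eps^2(|r|+\eps)^{-3}$. By \eqref{jump},
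\[
|D_{t-}+s\Xi_t(z)|+\eps\ge c\,(|D_{t-}|+\eps),\qquad s\in[0,1].
\]
So for both kinds of noise, the second-order term in It\^o's formula for $F(D_t)$ has density at most
\[
C\eps^2(|D_{t-}|+\eps)^{-3}\|\Xi_t\|_\mH^2\lesssim\eps^2(|D_{t-}|+\eps)^{\kappa-2}\le\eps^\kappa .
\]
The process $D$ is bounded, because $b$ is. Taking expectations and using \eqref{rho}, we find
\[
\mE F(D_t)\lesssim\eps^\kappa+\int_0^t\mE F(D_s)\dif s .
\]
Gronwall's inequality gives $\sup_t\mE|D_t|\lesssim\eps^\kappa$, and \eqref{U1} follows from \eqref{XYD}.

\step{5} We pass to the maximal error, in the spirit of \cite{GR11,Ca26}. By Step 4 and \eqref{dD}, $\mE|M_1|\lesssim\eps^\kappa$. By \eqref{Xi},
\[
\mE M_1^2=\mE\int_0^1\|\Xi_t\|_\mH^2\dif t\lesssim\int_0^1(\mE|D_t|+\eps)\dif t\lesssim\eps^\kappa .
\]
Put $M^*:=\sup_t|M_t|$. For $p\ge2$, use Kunita's inequality \cite[Theorem 4.4.23]{Ap09} if $\alpha<2$ and the Burkholder--Davis--Gundy inequality if $\alpha=2$. As $\|\Xi_t\|_\mH$ and $|\Xi_t(z)|$ are $O(1)$, we get
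\[
\mE(M^*)^p\lesssim\mE\int_0^1\|\Xi_t\|^2_\mH\dif t\lesssim\eps^\kappa .
\]
For $1<p<2$, Doob's inequality gives $\mE(M^*)^p\lesssim\mE|M_1|+\mE M_1^2\lesssim\eps^\kappa$. For $p=1$, the maximal inequalities give $\mP(M^*>r)\lesssim\eps^\kappa(r^{-1}\wedge r^{-2})$, whence $\mE M^*\lesssim\eps^\kappa\log(1+m)$.

Finally, Gronwall's inequality applied pathwise to \eqref{dD} shows that
\[
\sup_t|D_t|\lesssim\eps+\int_0^1|\rho_t|\dif t+M^* .
\]
With \eqref{rho} and \eqref{XYD}, this proves \eqref{U2} and \eqref{U3}.
\end{proof}

\subsection{The scheme with distributional drift}

No separate stability estimate is needed, because the scheme depends continuously on the drift.

\begin{proof}[Proof of Proposition \ref{propW} and Theorem \ref{thmU}]
Let $(b^j)$ approximate $b$, let $X^j$ be the classical solutions, and let $Y^j$ be the scheme \eqref{EM} for $b^j$, with $m\le n^{1/\alpha}$ fixed. For each $t$, the functions $(b^j)_m(t,\cdot)$ converge pointwise to $b_m(t,\cdot)$. By \eqref{moll} they are bounded and Lipschitz, uniformly in $j$. Induction over the cells gives $\sup_t|Y^j_t-X^{m,n}_t|\to0$ almost surely, with a deterministic bound. By Proposition \ref{propS}, for $p>1$,
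\[
\limsup_{i,j\to\infty}\mE\sup_t|X^i_t-X^j_t|^p\lesssim m^{-\kappa}.
\]
Since $m$ is arbitrary, $(X^j)$ converges to an adapted c\`adl\`ag process $X$. Interlacing two approximating sequences shows that $X$ does not depend on the sequence.

Now take $b^j=b*\phi_j$, which approximates $b$ and satisfies $\|b^j\|_*\le\|b\|_*$. Letting $j\to\infty$ in Proposition \ref{propS} proves Theorem \ref{thmU}. The process $A$ is the uniform limit of $\int_0^\cdot b^j(s,X^j_s)\dif s$, so it is continuous, and Lemma \ref{lemK} bounds its increments. For the last claim, apply Lemma \ref{lemK} to $X^j$ and $f-b^j$, with $\beta'$ in place of $\beta$, and use $\sup_t\|b^j(t)-b(t)\|_{\bC^{-\beta'}}\to0$.
\end{proof}

\subsection{Optimality of the rates}\label{secLow}

Let $U_J$ be the sum in \eqref{bstar} restricted to $j\le J$, and put $b^J:=-\cL U_J/(1+U_J')$. The $U_J$ are bounded in $\bC^\mu$ and converge to $U$ in $\bC^s$ for every $s<\mu$. By \eqref{prod}, the $b^J$ are bounded in $\bC^{-\beta}$ and converge to $b^\star$ in $\bC^{-\beta'}$ for $\beta'\in(\beta,\frac{\alpha-1}2)$. Thus $(b^J)$ approximates $b^\star$.

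Until the last step of the proof we work with the smooth drift $b^J$. We write
\[
u:=U_J,\qquad\Phi(y):=y+u(y),\qquad\eps:=n^{-1/\alpha},
\]
so that $\frac34\le\Phi'\le\frac54$. Constants depend only on $\alpha$ and $\beta$, unless indicated.

Let $\Lambda$ be a process with the law of $L$, and let $X^{y,\Lambda}$ be the solution with drift $b^J$, starting point $y$ and noise $\Lambda$. For $\tau\in(0,1]$ define
\begin{align*}
Q_\tau(y;\Lambda)&:=\Phi(X^{y,\Lambda}_\tau)-\Phi(y)-\Lambda_\tau,\\
Q^0_\tau(y;\Lambda)&:=u(y+\Lambda_\tau)-u(y)-\int_0^\tau\cL u(y+\Lambda_s)\dif s .
\end{align*}
Since $b^J(1+u')+\cL u=0$, formula \eqref{Ito} identifies these with the martingales $\cM_\tau(u;X^{y,\Lambda})$ and $\cM_\tau(u;y+\Lambda)$ built on $\Lambda$. By \eqref{D2} and Lemma \ref{lemK},
\[
\mE|Q_\tau-Q^0_\tau|^2\lesssim\int_0^\tau\mE|X^{y,\Lambda}_s-y-\Lambda_s|^{1+\kappa}\dif s\lesssim\tau^{1+\mu(1+\kappa)/\alpha}.
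\]
Hence, with $\iota:=(\mu-1)(1+\kappa)/2>0$,
\begin{align}\label{QQ}
\mE|Q_\tau(y;\Lambda)-Q^0_\tau(y;\Lambda)|\lesssim\tau^{(\mu+\iota)/\alpha}.
\end{align}

The next lemma isolates one frequency of $u$ in $Q^0$.

\begin{lemma}\label{lemF}
For $\xi\in\{1,2,4,\dots,2^J\}$, put $G_{\tau,\xi}(y):=\mE\big[Q^0_\tau(y;\Lambda)\e^{-\ii\xi\Lambda_\tau}\big]$. Then
\[
\Big|G_{\tau,\xi}(y_1)-G_{\tau,\xi}(y_2)-\eta\xi^{-\mu}\big(\e^{\ii\xi y_1}-\e^{\ii\xi y_2}\big)\Big|\lesssim\xi^{-\mu}\big(1+\xi|y_1-y_2|\big)\e^{-\tau\xi^\alpha/10}.
\]
\end{lemma}

\begin{proof}
We have $u(y)=\frac\eta2\sum_q|q|^{-\mu}\e^{\ii qy}$, where $q$ runs over $\pm1,\pm2,\pm4,\dots,\pm2^J$. Put
\[
I(q):=\int_0^\tau\e^{-s\psi(q-\xi)-(\tau-s)\psi(\xi)}\dif s .
\]
By independence of increments, $G_{\tau,\xi}(y)=\frac\eta2\sum_q|q|^{-\mu}\gamma(q)\e^{\ii qy}$, where
\[
\gamma(q)=\e^{-\tau\psi(q-\xi)}-\e^{-\tau\psi(\xi)}+\psi(q)I(q)=\big(\psi(q)+\psi(\xi)-\psi(q-\xi)\big)I(q).
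\]
In particular $\gamma(\xi)=2(1-\e^{-\tau\psi(\xi)})$. This gives the main term, with an admissible error.

For $q\ne\xi$ we have $|q-\xi|\ge\xi/2$, so $I(q)\le\tau\e^{-\tau\xi^\alpha/8}\lesssim\xi^{-\alpha}\e^{-\tau\xi^\alpha/10}$. By the mean value theorem,
\[
|\psi(q)+\psi(\xi)-\psi(q-\xi)|\lesssim(|q|\wedge\xi)(|q|\vee\xi)^{\alpha-1}.
\]
Bound $|\e^{\ii qy_1}-\e^{\ii qy_2}|$ by $2$ if $|q|\ge\xi$, and by $|q||y_1-y_2|$ otherwise. The terms $q\neq\xi$ then contribute at most a constant times
\[
\xi^{-\alpha}\e^{-\tau\xi^\alpha/10}\Big(\xi\sum_{|q|\ge\xi}|q|^{\beta-1}+\xi^{\alpha-1}|y_1-y_2|\sum_{|q|<\xi}|q|^{2-\mu}\Big).
\]
Both sums are geometric, as $\beta<1$ and $\mu<2$, and the claim follows.
\end{proof}

We now define the coupling. Call a cell \emph{free} if its interior contains no point of $S$. The free cells have total length at least $\frac12$. Let $\widetilde L$ be obtained from $L$ by exchanging, on each free cell, the increment paths over its two halves. Then $\widetilde L$ has the law of $L$, and $\widetilde L=L$ on $S\cup\{t_0,\dots,t_n\}$.

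Write $X:=X^{x,L}$, $\widetilde X:=X^{x,\widetilde L}$ and $D_t:=\Phi(X_t)-\Phi(\widetilde X_t)$. Along the grid, $(X,\widetilde X)$ is a Markov chain for the filtration $(\cF_{t_k})$. Let $t$ and $t+\tau$ be grid points, and put $\Lambda:=L_{t+\cdot}-L_t$ and $\widetilde\Lambda:=\widetilde L_{t+\cdot}-\widetilde L_t$. These processes are independent of $\cF_t$, and $\Lambda_\tau=\widetilde\Lambda_\tau$. Therefore
\begin{align}\label{incr}
D_{t+\tau}-D_t=Q_\tau(X_t;\Lambda)-Q_\tau(\widetilde X_t;\widetilde\Lambda).
\end{align}
In particular $(D_{t_k})$ is a martingale. It is bounded for fixed $J$.

Given $K\ge1$, define a block length by
\[
\ell(d):=h\ \text{ if }|d|\le\eps,\qquad\ell(d):=h\big\lceil K|d|^\alpha/h\big\rceil\ \text{ if }|d|>\eps .
\]
Since $h=\eps^\alpha$, we have $\ell(d)\le(K+1)(|d|\vee\eps)^\alpha$.

\begin{lemma}\label{lemB}
There are $K\ge1$, $\delta_0,c_0\in(0,\frac12)$ and $n_0$, with $(K+1)\delta_0^\alpha\le\frac18$ and $n_0^{-1/\alpha}\le\delta_0$, such that the following holds for $n\ge n_0$ and $2^J\ge8K/\eps$. Let $t$ be a grid point, and condition on $X_t=y_1$, $\widetilde X_t=y_2$. Put $d:=\Phi(y_1)-\Phi(y_2)$ and $\tau:=\ell(d)$, and assume $t+\tau\le1$. If
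\begin{itemize}
\item[(i)] $\eps<|d|\le\delta_0$, or
\item[(ii)] $|d|\le\eps$ and the cell $[t,t+h]$ is free,
\end{itemize}
then $\Delta:=D_{t+\tau}-D_t$ satisfies $\mE|\Delta|\ge c_0(|d|\vee\eps)^\mu$.
\end{lemma}

\begin{proof}
Let $r:=|y_1-y_2|$, so that $\frac34r\le|d|\le\frac54r$. Put $\Delta^0:=Q^0_\tau(y_1;\Lambda)-Q^0_\tau(y_2;\widetilde\Lambda)$. By \eqref{QQ} and \eqref{incr},
\[
\mE|\Delta-\Delta^0|\le C_K(|d|\vee\eps)^{\mu+\iota}.
\]
It suffices to find $K$ such that $\mE|\Delta^0|\ge c_K(|d|\vee\eps)^\mu$ in both cases. We can then choose $\delta_0$ small and $n_0$ large.

\medskip\noindent
(i) Choose a power of two $\xi$ with $1<\xi r\le2$. Then $1\le\xi\le2^J$, $\tau\xi^\alpha\ge K/2$, and $|\e^{\ii\xi y_1}-\e^{\ii\xi y_2}|\ge2\sin\frac12>\frac12$. Since $\Lambda_\tau=\widetilde\Lambda_\tau$, Lemma \ref{lemF} gives
\[
\mE|\Delta^0|\ge\big|\mE[\Delta^0\e^{-\ii\xi\Lambda_\tau}]\big|=|G_{\tau,\xi}(y_1)-G_{\tau,\xi}(y_2)|\ge\xi^{-\mu}\big(\tfrac\eta2-C\e^{-K/20}\big).
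\]
For large $K$ this is at least $c|d|^\mu$.

\medskip\noindent
(ii) Choose a power of two $\xi$ with $K\le\frac h2\xi^\alpha<4K$. Then $1\le\xi\le8K/\eps$. Let $\Lambda^1,\Lambda^2$ be the increment paths of $L$ over the two halves of the cell, and put $\omega_i:=\Lambda^i_{h/2}$. Then
\[
\Delta^0=Q^0_{h/2}(y_1;\Lambda^1)+Q^0_{h/2}(y_1+\omega_1;\Lambda^2)-Q^0_{h/2}(y_2;\Lambda^2)-Q^0_{h/2}(y_2+\omega_2;\Lambda^1).
\]
The two middle terms have mean zero given $\Lambda^1$. Hence
\[
\mE[\Delta^0\e^{-\ii\xi\omega_1}]=\mE\big[G_{h/2,\xi}(y_1)-G_{h/2,\xi}(y_2+\omega_2)\big].
\]
We have $|\mE\e^{\ii\xi\omega_2}|\le\e^{-K/2}$ and $\xi(r+\mE|\omega_2|)\lesssim\xi\eps\lesssim K$. By Lemma \ref{lemF},
\[
\mE|\Delta^0|\ge\xi^{-\mu}\big(\eta(1-\e^{-K/2})-CK\e^{-K/10}\big).
\]
For large $K$ this is at least $c_K\eps^\mu$.
\end{proof}

An elementary inequality converts this lower bound into growth of convex functions.

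\begin{lemma}\label{lemJ}
Let $F$ be convex with $F'$ locally absolutely continuous, and suppose $F''\ge\theta\ge0$ a.e.\ on $[d-\varrho,d+\varrho]$. If $\mE\Delta=0$ and $\mE|\Delta|\ge a$ with $0\le a\le\varrho$, then $\mE F(d+\Delta)-F(d)\ge\theta a^2/2$.
\end{lemma}

\begin{proof}
We have $F(d+s)-F(d)-F'(d)s\ge\theta\chi(|s|)$, where $\chi(s):=\int_0^s(r\wedge\varrho)\dif r$ is convex and increasing. By Jensen's inequality, $\mE\chi(|\Delta|)\ge\chi(a)=a^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
It is enough to treat $n\ge n_1$ for some $n_1=n_1(\alpha,\beta)\ge n_0$. Indeed, replacing $n$ by $nn_1$ enlarges $\cG$, which gives \eqref{L1} for $n<n_1$, and for such $n$ the bound \eqref{L2} follows from \eqref{L1}. Let $2^J\ge8K/\eps$.

\step{1} We show that
\begin{align}\label{mom}
\mE|D_1|^{2-\kappa}\ge c\,\eps^\kappa .
\end{align}
Put $\sigma_0:=0$ and $\sigma_{i+1}:=\sigma_i+\tau_i$, where $d_i:=D_{\sigma_i}$ and $\tau_i:=\ell(d_i)$. Stop at the first index $I$ such that $|d_I|>\delta_0$ or $\sigma_I+\tau_I>1$. Then $I\le n$, and $\sigma_I$ is a stopping time with values in the grid. For $i<I$ we have $\tau_i\le\frac18$. Let $f_i$ be the total length of the free cells in $[\sigma_i,\sigma_{i+1}]$, and let $\mE_i$ denote conditional expectation given $\cF_{\sigma_i}$.

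We use two convex functions:
\[
F(0)=F'(0)=0,\quad F''(r)=\eps^\kappa(|r|+\eps)^{-1-\kappa},\qquad H(r):=|r|^{2-\kappa}.
\]
Note that $0\le F(r)\le|r|/\kappa$. Let $i<I$ and $\varrho:=|d_i|\vee\eps$. On $[d_i-\varrho,d_i+\varrho]$ we have $F''\ge c\eps^\kappa\varrho^{-1-\kappa}$ and $H''\ge c\varrho^{-\kappa}$. Moreover,
\[
\varrho^{2\mu}=\varrho^{1+\kappa}\varrho^\alpha\ge c\varrho^{1+\kappa}\tau_i .
\]
If $|d_i|>\eps$ or $f_i>0$, we apply Lemmas \ref{lemB} and \ref{lemJ} with $a=c_0\varrho^\mu$. Otherwise we use only convexity. In all cases,
\begin{align}\label{gain}
\mE_iF(d_{i+1})-F(d_i)\ge c\,\eps^\kappa f_i,\qquad
\mE_iH(d_{i+1})-H(d_i)\ge c_1\tau_i|d_i|\mathbf 1_{\{|d_i|>\eps\}},
\end{align}
for some $c,c_1>0$. Put
\[
\Gamma_i:=(1-\sigma_i)F(d_i)+\frac{H(d_i)}{c_1\kappa}.
\]
The time $\sigma_{i+1}$ is $\cF_{\sigma_i}$-measurable. When $|d_i|>\eps$, the gain in $H$ compensates the loss $\tau_iF(d_i)$. When $|d_i|\le\eps$, this loss is at most $\tau_i\eps/\kappa$. Hence, on $\{i<I\}$,
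\[
\mE_i\Gamma_{i+1}-\Gamma_i\ge c\,\eps^\kappa(1-\sigma_{i+1})f_i-\tau_i\eps/\kappa .
\]

Let $\cE:=\{|d_I|\le\delta_0\}$. On $\cE$ we have $\sigma_I>\frac78$. The blocks that start before $\frac34$ then cover $[0,\frac34]$ and end before $\frac78$. They contain free cells of total length at least $\frac14$, so $\sum_{i<I}(1-\sigma_{i+1})f_i\ge\frac1{32}$ on $\cE$. Summing over $i$ and using $\Gamma_0=0$, we obtain
\[
\mE\Gamma_I\ge c\,\eps^\kappa\,\mP(\cE)-\eps/\kappa .
\]
On the other hand, $\Gamma_I\lesssim H(d_I)+\eps$. Indeed, off $\cE$ we have $F(d_I)\lesssim H(d_I)$, while on $\cE$,
\[
(1-\sigma_I)F(d_I)\lesssim\tau_I|d_I|\lesssim(|d_I|\vee\eps)^{1+\alpha}\lesssim H(d_I)+\eps .
\]
Also $\mP(\cE^c)\le\mE H(d_I)/H(\delta_0)$. It follows that $C\,\mE H(d_I)\ge c\eps^\kappa-C\eps$. Since $\kappa<1$, we get $\mE H(d_I)\ge c\eps^\kappa$ for large $n$. Optional sampling gives $\mE H(D_1)\ge\mE H(d_I)$, which proves \eqref{mom}.

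\step{2} Let $R_k:=|X_{t_k}-\widetilde X_{t_k}|\asymp|D_{t_k}|$. Consider the scheme \eqref{EM} for $b^J$, with $m=1/\eps$ and Gaussian $\phi$. At the grid points it takes the same values for $L$ and for $\widetilde L$. Proposition \ref{propS} therefore gives $\mE R_n+\mE R_n^2\lesssim\eps^\kappa$. For $\delta>0$, \eqref{mom} and H\"older's inequality yield
\[
c\,\eps^\kappa\le\mE R_n^{2-\kappa}\le(2\delta)^{1-\kappa}\,\mE R_n+(\mE R_n^2)^{1-\kappa/2}\,\mP(R_n\ge2\delta)^{\kappa/2}.
\]
Fix $\delta$ so small that the first term on the right is at most half of the left side. Then
\begin{align}\label{prob}
\mP(R_n\ge2\delta)\ge c\,\eps^\kappa .
\end{align}

\step{3} We show that
\begin{align}\label{log}
\mE\max_kR_k\ge c\,\eps^\kappa\log(1+n).
\end{align}
First we claim that
\begin{align}\label{restart}
\mE[R_n\,|\,\cF_{t_k}]\lesssim R_k+\eps^\kappa .
\end{align}
To see this, let $X'$ be the solution driven by $L$ and started from $\widetilde X_{t_k}$ at time $t_k$. The drift is Lipschitz and the noise is additive, so the martingale $\Phi(X)-\Phi(X')$ has constant sign. Hence $\mE[|X_1-X_1'|\,|\,\cF_{t_k}]\le\frac53R_k$. As in Step 2, $X'_1$ and $\widetilde X_1$ are both within $C\eps^\kappa$, in conditional mean, of one and the same scheme restarted at $t_k$. This proves \eqref{restart}.

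Let $r\in[\eps^\kappa,\delta]$ and $\sigma:=\inf\{k:R_k>r\}$. Put
\[
\Upsilon_k:=\Big|\int_{t_{k-1}}^{t_k}b^J(X_s)\dif s\Big|+\Big|\int_{t_{k-1}}^{t_k}b^J(\widetilde X_s)\dif s\Big| .
\]
Then $R_k\le R_{k-1}+\Upsilon_k$, and Lemma \ref{lemK} gives $\sum_k\mE\Upsilon_k^2\lesssim n\eps^{2\mu}=\eps^{1+\kappa}$. On $\{\sigma\le n\}$,
\[
R_\sigma\le r+\Upsilon_\sigma\le2r+r^{-1}\sum_k\Upsilon_k^2 .
\]
By \eqref{prob} and \eqref{restart},
\[
c\,\eps^\kappa\le\mE[R_n;\sigma\le n]\lesssim\mE[R_\sigma+\eps^\kappa;\sigma\le n]\lesssim r\,\mP(\sigma\le n)+\eps .
\]
For large $n$ this gives $\mP(\max_kR_k>r)\ge c\eps^\kappa/r$. Integrating over $r\in[\eps^\kappa,\delta]$ proves \eqref{log}.

\step{4} Each $\widehat X_k$ is a function of values of $L$ at times where $L=\widetilde L$. Hence $(X,\widehat X)$ and $(\widetilde X,\widehat X)$ have the same law. By the triangle inequality,
\begin{align*}
2\,\mP\big(|X_1-\widehat X_n|\ge\delta\big)&\ge\mP(R_n\ge2\delta),\\
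2\,\mE\max_k|X_{t_k}-\widehat X_k|&\ge\mE\max_kR_k .
\end{align*}
So \eqref{prob} and \eqref{log} prove \eqref{L1} and \eqref{L2} for the drift $b^J$, with constants independent of $J$. Let $J\to\infty$. By Proposition \ref{propW}, the solutions converge uniformly in time, in $L^1$, to the strong solution with drift $b^\star$. The bound \eqref{L2} passes to the limit directly, and \eqref{L1} does so by the portmanteau theorem for closed sets.
\end{proof}

\end{document}
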